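# The Links of Real Terminal Threefold Singularities

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Terminal singularities as smoothings
3. Real smoothings and the Weyl group
4. The topology of real Milnor fibers
5. The topology of odd index terminal singularities
6. The topology of even index terminal singularities

## 1. Introduction

The minimal model program for a real algebraic threefold passes through varieties with terminal singularities. Near such a point $0\in X$, the real locus $X(\mathbb R)$ is the cone over a compact surface $L(X)$, the link. To follow the real locus through the program, one wants to know what this surface can be.

Kollár [Kol98] found normal forms for real terminal singularities and determined the links of the $cA$ and $cA/2$ points. He also treated the general members of several $cD$ and $cE$ families and some special examples. For the other singularities he gave a procedure, rather than a list. We know of no later work completing the list. (For the links of the complex points, see [IK26].)

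The aim of this paper is to complete the topological classification, in every type and index. The answer is the following (6.2).

> *A compact surface without boundary is the link of a real terminal threefold singularity iff its Euler characteristic is even and, after discarding its spherical components, one is left with*
> - *at most one component, or*
> - *two nonorientable components, or*
> - *three nonorientable components, at least one of which is $\mathbb{RP}^2$.*

More precisely, (5.1) and (6.1) give the exact list for each type. For instance, there are 10, 18, 26 and 35 links of types $cD_4$, $cE_6$, $cE_7$ and $cE_8$. Three of the ten $cD_4$ links are missing from [Kol98, 4.15]; see (5.2). In index one, the link also determines the embedding of $X(\mathbb R)$ in $\mathbb R^4$ up to homeomorphism (5.4).

Following Reid [Rei87], section 2 views the index one cover of $X$ as a one-parameter smoothing of a Du Val singularity. The link is then assembled from two real Milnor fibers of this surface singularity. Both fibers come from one power series, so one might expect relations between them. The main point, proved in section 3, is that there are none. By Looijenga [Loo78], each fiber is given by an involution of a root system, and any two such involutions can be realized by an arc with dihedral symmetry. The same argument determines the possible pairs when the complex equisingularity class of the smoothing is prescribed (3.7).

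The real Milnor fibers themselves are known [Chi88, Vir90, Vas21]. Section 4 derives them in the form we need, and sections 5–6 put the pieces together.

## 2. Terminal singularities as smoothings

**Notation 2.1.** Singularities are germs of real analytic spaces. Such a germ is terminal if its complexification is. $M_g$ is the closed orientable surface of genus $g$, and $K_a$ is the connected sum of $S^2$ with $a$ copies of $\mathbb{RP}^2$. Thus $M_0=K_0=S^2$. We write $\uplus$ for disjoint union, $kS^2$ for $k$ disjoint spheres, and $\sim$ for homeomorphism. Integer parameters in the lists are nonnegative, and congruences are modulo 2.

**2.2 (Normal forms).** We use the following form of [Kol98, 2.8–2.10, 3.4–3.5], which rests on [Mor85, Rei87].

A real terminal threefold singularity of index $n$ is a quotient $X=\tilde X/\mathbb Z_n$. Here $\tilde X=(F(x,y,z,t)=0)$ is smooth or an isolated compound Du Val point, and $F$ is real and homogeneous for a $\mathbb Z_n$-grading. Put $\eta=\exp(\pi i/n)$. The generator $\rho$ of $\mathbb Z_n$ multiplies a coordinate of grade $a$ by $\eta^{2a}$, and the action is free on $\tilde X\setminus\{0\}$.

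For $n>1$ the possibilities are given by the first three columns below, where $ab\ne0$ and $(r,n)=1$. We have permuted the coordinates so that $t$ always has grade 1. Conversely, every homogeneous equation of one of these shapes which defines a smooth or isolated compound Du Val point gives a terminal singularity of that type.

| type | $F$ | grades | $h$ |
|---|---|---|---|
| $cA/2$ | $ax^2+by^2+f(z,t)$ | $(1,1,0,1)$ | $x^2\pm y^2\pm z^{\mu+1}$, $\mu\ge0$ |
| $cA/n$, $n\ge3$ | $xy+f(z,t)$ | $(r,-r,0,1)$ | $xy+z^{\mu+1}$, $\mu\ge0$ |
| $cAx/2$ | $ax^2+by^2+f_{\ge4}(z,t)$ | $(0,1,1,1)$ | $x^2\pm y^2\pm z^{\mu+1}$, $\mu\ge3$ odd |
| $cAx/4$ | $ax^2+by^2+f_{\ge2}(z,t)$ | $(1,3,2,1)$ | $x^2\pm y^2+z^{\mu+1}$, $\mu\ge2$ even |
| $cD/2$ | $x^2+f_{\ge3}(y,z,t)$ | $(1,1,0,1)$ | $x^2+y^2z\pm z^{\mu-1}$, $\mu\ge4$ |
| $cD/3$ | $x^2+f_{\ge3}(y,z,t)$ | $(0,2,1,1)$ | $x^2+y^3+z^3$ |
| $cE/2$ | $x^2+y^3+f_{\ge4}(y,z,t)$ | $(1,0,1,1)$ | $x^2+y^3\pm z^4$ |

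In the last three rows the leading form of $f$ satisfies the following conditions.

- $cD/2$: $f_3=zq(y,t)+az^3$ with $q\neq0$; here $a$ may vanish.
- $cD/3$: $f_3=ay^3+q(z,t)$ with $a\ne0$ and $q\neq0$.
- $cE/2$: $f_4(0,z,t)\ne0$.

Define the *rank* $\mu$ of $X$ as the Milnor number of the section of $\tilde X$ by a general function of grade 1 vanishing at the origin. These sections are the preimages of the members of $|-K_X|$ through $0$, so $\mu$ depends only on the complexification of $X$. For $n=1$ it is the subscript in $cA_\mu$, $cD_\mu$, $cE_\mu$.

**Lemma 2.3.** *In suitable graded real coordinates, and up to a constant factor, $h:=F(x,y,z,0)$ is as in the last column of (2.2) if $n>1$. If $n=1$, it is the polynomial of the corresponding type among*
$$x^2\pm y^2\pm z^{\mu+1},\quad x^2+y^2z\pm z^{\mu-1},\quad x^2+y^3\pm z^4,\quad x^2+y^3+yz^3,\quad x^2+y^3+z^5 .$$

*Proof.* Generality is a Zariski open condition on a finite jet. So there is a general real section $t=\psi(x,y,z)$, and we take $t-\psi$ as the new last coordinate. For $n=1$ the claim is now the real classification of simple singularities [AGV85].

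Let $n>1$. In types $cA/n$, $cAx/4$ and $cD/2$, the $z$-axis has nontrivial stabilizer, so $F(0,0,z,0)\neq0$. Its order gives the exponent of $z$ in $h$. In type $cAx/2$ that exponent is $\operatorname{mult}f$. Give $x,y,z$ the weights for which $h$ has weight 1, with weight $1/2$ for both $x$ and $y$ in the first four rows.

We claim that $F(x,y,z,\psi)$ has no terms of weight less than 1, and that its weight 1 part is a nonzero multiple of $h$ after a graded linear change of coordinates.

- In types $cA/n$ and $cAx/4$ we have $\psi\in(x,y)$ and $f(z,t)\equiv f(z,0)$ modulo $t^2$. So the weight 1 part is a nondegenerate quadratic form in $x,y$ plus the leading term of $f(z,0)$.
- In type $cD/2$ every monomial has even degree in $x,y$. Those of total degree at least 3 have weight greater than 1, except possibly for $y^2z$ and the powers of $z$. The term $y^2z$ occurs because $q\ne0$.
- In the other three types, only the leading form of $f$ and the $z$-term of $\psi$ contribute in weight at most 1. The required monomials occur by (2.2).

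The Milnor algebra of $h$ lives in weights less than 1. Hence the terms of higher weight can be removed by graded coordinate changes, as in [Kol98, 2.6]. ∎

We use finite determinacy and versality in their equivariant forms. Their usual proofs [AGV85] integrate a vector field solving a linear equation, and this field can be averaged over a finite group.

**Definition 2.4.** Fix $h$ and its grading as in (2.3). Let $m_1,\dots,m_\mu$ be the usual monomial basis of its Milnor algebra. For $\beta\in B:=\mathbb C^\mu$ set
$$S_\beta=\Big(h+\sum\beta_im_i=0\Big)\subset\mathbb C^3 .$$
Let $\Delta\subset B$ be the set where $S_\beta$ is singular. The generator $\rho$ and complex conjugation $c$ permute the $S_\beta$, so they act on $B$. Put $c_0=c$ and $c_1=\rho c$. These are antiholomorphic involutions, and $c_1c_0=\rho$.

A *smoothing* is a holomorphic germ $\lambda:(\mathbb C,0)\to(B,0)$, not contained in $\Delta$, with $\lambda(\eta^2t)=\rho\lambda(t)$. It is *real* if $\lambda(\bar t)=\overline{\lambda(t)}$. Set
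$$\tilde X_\lambda=\Big(h+\sum\lambda_i(t)m_i=0\Big),\qquad X_\lambda=\tilde X_\lambda/\mathbb Z_n .$$

**Proposition 2.5.** *Every real terminal threefold singularity is isomorphic to $X_\lambda$ for a real smoothing $\lambda$ of a polynomial $h$ belonging to its type and rank. Conversely, if a real smoothing $\lambda$ vanishes to sufficiently high order, then $X_\lambda$ is terminal of the type and rank to which $h$ belongs.*

*Proof.* By (2.3) and versality, we can write $F=h+\sum\lambda_i(t)m_i$ with $\lambda$ real and equivariant. Since $\tilde X\setminus\{0\}$ is smooth, the fibers over small $t\neq0$ are smooth near the origin. The singular points of $S_\beta$ tend to the origin as $\beta\to0$, so $\lambda$ is not contained in $\Delta$.

Conversely, for any smoothing, all nearby fibers of $t$ are smooth away from the origin. So $\tilde X_\lambda$ is smooth or an isolated compound Du Val point. If $\lambda$ vanishes to high order, the equation has the shape required in (2.2). Its general section agrees with $h$ to high order, and is therefore equivalent to $h$. ∎

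**2.6 (Real Milnor fibers).** For $j=0,1$, a *$c_j$-chamber* is a connected component $C$ of the fixed locus of $c_j$ in $B\setminus\Delta$. For $\beta\in C$, intersect the fixed locus of $c_j$ on $S_\beta$ with a large weighted ball. This gives a compact surface $N(C)$. Its boundary is identified with the link $\Gamma_j$ of the fixed locus of $c_j$ on $S_0$. Up to isotopy, these data depend only on $C$.

The fixed points of $c_1$ in $\mathbb C^3$ are obtained from real points by multiplying each coordinate of grade $a$ by $\eta^a$. This substitution turns $h$ into a constant multiple of a real polynomial $h^c$, its *companion* [Kol98, 5.4]. Thus the $c_0$-chambers give the real Milnor fibers of $h$, and the $c_1$-chambers give those of $h^c$.

Let $\omega$ be the residue of $dx\wedge dy\wedge dz/(h+\sum\beta_im_i)$ along $S_\beta$. The table in (2.2) shows that $\rho^*\omega=\omega$, hence $c_j^*\omega=\bar\omega$. So $\omega$ orients $N(C)$, and the induced orientation of $\Gamma_j$ is independent of $C$.

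For even $n$ set $\tau=\rho^{n/2}$. It acts freely on $\Gamma_j$ and preserves the orientation. Let $\hat N(C)$ be the closed surface obtained from $N(C)$ by identifying each boundary point with its image under $\tau$. It has the same Euler characteristic as $N(C)$. The identification has three possible effects.

- A $\tau$-invariant boundary circle gives a cross-cap.
- Two exchanged circles on the same component give a nonorientable handle.
- Two exchanged circles on different components join those components.

A real smoothing $\lambda$ determines a $c_0$-chamber $C_0\ni\lambda(\epsilon)$ and a $c_1$-chamber $C_1\ni\lambda(\eta\epsilon)$, where $0<\epsilon\ll1$.

**Proposition 2.7.** *Let $\lambda$ be a real smoothing with chambers $C_0,C_1$.*

1. *If $n$ is odd, then $C_1':=\rho^{(n-1)/2}C_1$ is a $c_0$-chamber, and $L(X_\lambda)$ is the orientable surface $N(C_0)\cup_{\Gamma_0}N(C_1')$.*
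2. *If $n$ is even, then $L(X_\lambda)\sim\hat N(C_0)\uplus\hat N(C_1)$.*

*Proof.* A real point of $X_\lambda\setminus\{0\}$ is a $c$-invariant free orbit. Each point of such an orbit is fixed by exactly one $\rho^ic$, and $\rho$ maps $\operatorname{Fix}(\rho^ic)$ to $\operatorname{Fix}(\rho^{i+2}c)$. Let $L_j$ be the link of the fixed locus of $c_j$ on $\tilde X_\lambda$. As in [Kol98, 5.2, 5.5], it follows that $L(X_\lambda)$ is $L_0$ for odd $n$, and is $L_0/\tau\uplus L_1/\tau$ for even $n$.

Choose a weighted norm $\|\cdot\|$ on $\mathbb C^3$, of weight 1 and invariant under $\rho$ and $c$. By the local conic structure of subanalytic sets, we may take the links on the level set
$$\max\big(\|(x,y,z)\|^2,|t|\big)=\epsilon^2 .$$
Rescale $(x,y,z)$ to the unit ball. This replaces $\lambda_i(t)$ by $\epsilon^{\operatorname{wt}(m_i)-1}\lambda_i(t)=O(\epsilon)$. So all the fibers involved are transverse to the boundary of the ball.

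Hence $L_j$ consists of the two real Milnor fibers over $t=\pm\eta^j\epsilon^2$, joined by a cylinder over $\Gamma_j$. For odd $n$ we have $\lambda(-t)=\rho^{(n-1)/2}\lambda(\eta t)$, which gives (1). For even $n$, the involution $\tau$ changes the sign of $t$ and so exchanges the two halves of $L_j$. This gives (2). ∎

## 3. Real smoothings and the Weyl group

**3.1 (Periods).** Let $R$ be the root system of the same type as $h$, with root lattice $\Lambda$ and Weyl group $W$. Put $\mathfrak h=\operatorname{Hom}(\Lambda,\mathbb C)$. A point $\xi\in\mathfrak h$ is *regular* if $\xi(\alpha)\ne0$ for every $\alpha\in R$. The group $W$ acts freely on the regular points.

We use the following theorem of Brieskorn and Looijenga [Bri71, Loo75]. Over $B\setminus\Delta$, the groups $H_2(S_\beta,\mathbb Z)$ form a local system with fiber $\Lambda$ and monodromy group $W$. So each of them carries a $W$-orbit of markings by $\Lambda$. Integration of $\omega$ induces an isomorphism $B\cong\mathfrak h/W$, under which $B\setminus\Delta$ corresponds to the regular points. Let $\pi:\mathfrak h\to B$ be the quotient map.

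For $\theta\in\langle\rho,c\rangle$, read the isometries $\theta_*:H_2(S_\beta)\to H_2(S_{\theta\beta})$ through the markings. They form a coset $W_\theta\in\operatorname{Aut}(R)/W$, which is independent of $\beta$ and multiplicative in $\theta$. Since $\rho^*\omega=\omega$ and $c_j^*\omega=\bar\omega$,
$$\pi(w\xi)=\rho\,\pi(\xi)\quad(w\in W_\rho),\qquad \pi(\sigma\bar\xi)=c_j\pi(\xi)\quad(\sigma\in W_{c_j}).$$

The next result is due to Looijenga [Loo78]. The identity counts as an involution.

**Lemma 3.2.** *For an involution $\sigma\in W_{c_j}$, the set*
$$C(\sigma)=\pi\{\xi\text{ regular}:\sigma\bar\xi=\xi\}$$
*is a $c_j$-chamber, and every $c_j$-chamber arises in this way. Moreover $\chi(N(C(\sigma)))=1+\operatorname{tr}\sigma$.*

*Proof.* Suppose that $\xi$ is regular and $c_j$ fixes $\pi(\xi)$. Then $c_j$ acts on the marked homology by the unique $\sigma\in W_{c_j}$ with $\sigma\bar\xi=\xi$. This is an involution, its $W$-conjugacy class is locally constant, and $C(\sigma)$ is the locus where this class is that of $\sigma$.

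In the real vector space $(\sigma\bar\xi=\xi)$, a root $\alpha$ vanishes in codimension one only if $\sigma\alpha=\pm\alpha$. The reflections in these roots preserve the space, and the group they generate is transitive on the components of its regular part. So $C(\sigma)$ is connected. The last assertion is the Lefschetz formula. ∎

**3.3 (Lifting a smoothing).** Put $d=|W|$ and $\zeta=\exp(2\pi i/nd)$. For a smoothing $\lambda$, the base change $t=u^d$ kills the monodromy of $\pi$. So there is a holomorphic germ $\gamma:(\mathbb C,0)\to(\mathfrak h,0)$, unique up to $W$, with $\pi\gamma(u)=\lambda(u^d)$. There is then a unique $w\in W_\rho$ such that
$$\gamma(\zeta u)=w\gamma(u).$$

Let $V(w)$ be the complex vector space of all germs that vanish at $0$ and satisfy this equation. Call $\gamma\in V(w)$ *regular* if it is not contained in a root hyperplane. Since $w^n\in W$, the map $\pi\gamma$ is a function of $u^d$. Hence every regular $\gamma\in V(w)$ is the lift of a smoothing.

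**Lemma 3.4.** *Let $\sigma_j\in W_{c_j}$ be involutions and put $w=\sigma_1\sigma_0\in W_\rho$. Then*
$$\gamma^*(u):=\sigma_0\overline{\gamma(\bar u)}$$
*defines an antilinear involution of $V(w)$. If $\gamma=\gamma^*$ is regular, then the corresponding smoothing is real, with chambers $C(\sigma_0)$ and $C(\sigma_1)$.*

*Proof.* We have $\sigma_0w^{-1}=w\sigma_0$, so
$$\gamma^*(\zeta u)=\sigma_0w^{-1}\overline{\gamma(\bar u)}=w\gamma^*(u).$$
If $\gamma=\gamma^*$, the smoothing is real by (3.1). For $u>0$ we have $\gamma(u)=\sigma_0\overline{\gamma(u)}$. If $\arg u=\pi/nd$, then $u^d\in\eta\mathbb R_{>0}$ and $u=\zeta\bar u$, so
$$\gamma(u)=w\gamma(\bar u)=w\sigma_0\overline{\gamma(u)}=\sigma_1\overline{\gamma(u)} .\qquad∎$$

**Theorem 3.5.** *Let $C_0$ be any $c_0$-chamber and $C_1$ any $c_1$-chamber. There are real polynomial smoothings, vanishing to arbitrarily high order, whose chambers are $C_0$ and $C_1$.*

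*Proof.* Write $C_j=C(\sigma_j)$ and put $w=\sigma_1\sigma_0$. Choose a regular $\xi$ with $\sigma_0\bar\xi=\xi$. Since $w^{nd}=1$, we can write $\xi=\sum_{i=0}^{nd-1}\xi_i$ with $w\xi_i=\zeta^i\xi_i$. For any $\ell\geq1$ put
$$\gamma_1(u)=u^{nd\ell}\sum_iu^i\xi_i,\qquad \gamma=\tfrac12(\gamma_1+\gamma_1^*).$$
Then $\gamma\in V(w)$ and $\gamma=\gamma^*$. The polynomial map $\gamma$ is regular because $\gamma(1)=\xi$. Now apply (3.4). ∎

This is all that the lists require. We can also prescribe the complex topology of the smoothing.

**Definition 3.6.** Two smoothings of $h$ are *equisingular* if they are joined by a continuous family of smoothings, defined on a common disc, whose intersection number with $\Delta$ at $t=0$ is constant. By Teissier's formula this number is the sum of the Milnor numbers of $\tilde X_\lambda$ and $S_0$. So the condition says that the Milnor number of $\tilde X_\lambda$ is constant.

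To a lift $\gamma\in V(w)$ attach the function $v(\alpha)=\operatorname{ord}_u\gamma(u)(\alpha)$ on $R$. For $n=1$, the pair $(w,v)$ is, up to normalization, the root valuation datum of [GKM09].

**Theorem 3.7.** *Let $\lambda$ be a smoothing, not necessarily real, with datum $(w,v)$. The pairs of chambers of the real smoothings equisingular to $\lambda$ are exactly the pairs*
$$\big(C(\sigma),\,C(w\sigma)\big),\qquad\text{where }\ \sigma\in W_{c_0},\quad \sigma^2=(w\sigma)^2=1,\quad v\circ\sigma=v .$$

*Proof.* In an equisingular family there is, locally in the parameter, a punctured disc on which no member meets $\Delta$. So the lifts can be chosen continuously. Then $w$ is constant, and so is each $v(\alpha)$, being a winding number.

Conversely, let $V(w,v)\subset V(w)$ be the subspace defined by $\operatorname{ord}\gamma(\alpha)\ge v(\alpha)$ for all $\alpha$. The lifts with datum $(w,v)$ form the complement of finitely many complex hyperplanes in it. Any two are joined by a path in the complex line through them. Thus two smoothings are equisingular iff they have lifts with the same datum.

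Suppose that such a lift $\gamma$ belongs to a real smoothing. Then $\gamma(u)=\sigma\overline{\gamma(\bar u)}$ for a unique $\sigma\in W_{c_0}$. Applying this relation twice gives $\sigma^2=1$. Substituting $\zeta u$ for $u$ gives $w=\sigma w^{-1}\sigma$. Comparing orders gives $v\circ\sigma=v$. By (3.4), the chambers are $C(\sigma)$ and $C(w\sigma)$.

Finally, let $\sigma$ be as in the statement. The involution $*$ of (3.4) preserves $V(w,v)$. Its fixed space spans $V(w,v)$ over $\mathbb C$, so it is not covered by finitely many complex hyperplanes. It therefore contains a lift with datum $(w,v)$, and (3.4) applies. ∎

## 4. The topology of real Milnor fibers

**Notation 4.1.** Let $T_0=2D^2$ be two discs. For $r>0$, let $T_r$ be the connected orientable surface with Euler characteristic $2-r$ that has one boundary circle for odd $r$ and two for even $r$. Let $[g,k]$ be the disjoint union of a disc with $g$ handles and $k$ spheres.

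The following lists can be read from [Vas21]. We include a proof, since we also need the positions of the boundary circles.

**Proposition 4.2.** *The real Milnor fibers of $h$ are exactly the following.*

**$(A^-)$** *For $h=x^2-y^2\pm z^{\mu+1}$ they are $T_r$, where $r\le\mu+1$ and $r\equiv\mu+1$.*

**$(A^+)$** *For $h=x^2+y^2\pm z^{\mu+1}$, with $r$ in the same range, they are*

- *$D^2\uplus\frac{r-1}2S^2$, if $\mu$ is even;*
- *$\frac r2S^2$, if $\mu$ is odd and the sign is $+$;*
- *an annulus for $r=0$ and $2D^2\uplus\frac{r-2}2S^2$ for $r>0$, if $\mu$ is odd and the sign is $-$.*

**$(D)$** *For $h=x^2+y^2z\pm z^{\mu-1}$, take $r+s\le\mu$ with $r+s\equiv\mu$, where $r$ is odd for the sign $+$ and even for the sign $-$. The fibers are*

- *$T_s\uplus\frac{r-1}2S^2$, if $r$ is odd;*
- *$T_s\uplus D^2\uplus\frac{r-2}2S^2$, if $r>0$ is even;*
- *$T_s$ with an open disc removed, if $r=0$.*

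*The boundary of $T_s$ is the part of $\Gamma_0$ in $z\le0$. If it has two circles, they are distinguished by the sign of $y$. The remaining circle, present for even $r$, lies in $z>0$.*

**$(E_6)$** *For $h=x^2+y^3+z^4$ they are $[1,0]$ and $[0,k]$ with $k\le3$. For $h=x^2+y^3-z^4$ they are $[0,1]$ and $[g,0]$ with $g\le3$.*

**$(E_7)$** *They are*

- *$P_i$, an annulus with $i\le3$ handles;*
- *$P'$, the disjoint union of an annulus and a sphere;*
- *$Q_i=2D^2\uplus iS^2$ with $i\le3$;*
- *$Q'$, two discs with a handle attached to one of them. The handle always lies on the component bounded by the same circle of $\Gamma_0$.*

**$(E_8)$** *They are $[g,0]$ with $g\le4$, $[0,k]$ with $k\le4$, and $[1,1]$.*

*Proof.* The fiber has an equation $x^2+f(y,z)=0$. It is the double of the region $U=(f\le0)\subset\mathbb R^2$ along the curve $(f=0)$.

*Type A.* Here $f=\pm y^2+p(z)$, where $p$ has degree $\mu+1$ and $r$ real roots, all simple. In case $A^+$ the fiber is a surface of revolution, and the list is immediate. In case $A^-$, the function $z$ has $r$ saddles. Its regular levels consist of two arcs and its singular levels are connected. This gives $T_r$.

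*Type D.* Here $f=zy^2+2ay+p(z)$ with $p=\pm z^{\mu-1}+\cdots$. Moving inside the chamber, we may assume that $a\ne0$. Then
$$zf=(zy+a)^2-q(z),\qquad q=a^2-zp(z),$$
and smoothness means that $q$ has no multiple root. Let $q$ have $r$ positive and $s$ negative roots. Apart from its degree $\mu$ and its leading coefficient, $q$ is subject only to $q(0)>0$. So the possible pairs $(r,s)$ are those stated.

The slice of $U$ over a given $z$ is as follows.

- For $z>0$, it is a compact interval if $q(z)\ge0$ and is empty otherwise.
- For $z=0$, it is a half line.
- For $z<0$, it is two half lines if $q(z)>0$ and the whole line otherwise.

Let $I$ be the component of $(q>0)$ containing $0$. Over $z<0$, the region $U$ is a half plane with one hole for each bounded component of $(q>0)$ to the left of $I$. It also has a notch over $I$, and a notch coming from $z=-\infty$ if $s$ is even. For $s=0$ these notches merge and cut it in two.

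As $z\to0^-$, one of the two half lines goes to infinity. The other continues as a tongue over the positive part of $I$. If $r>0$, the tongue ends at the first positive root, and the double of this part of $U$ is $T_s$. If $r=0$, the tongue reaches $z=+\infty$ and creates one more boundary circle. Each further component of $(q>0)$ in $z>0$ contributes a sphere if it is bounded and a disc otherwise.

*Type E: restrictions.* Here $f=y^3+a(z)y+b(z)$, with the following coefficients.

| type | $a$ | $b$ |
|---|---|---|
| $E_6$ | degree $\le2$ | $\pm z^4+{}$degree $\le2$ |
| $E_7$ | $z^3+{}$degree $\le1$ | degree $\le4$ |
| $E_8$ | degree $\le3$ | $z^5+{}$degree $\le3$ |

The complex curve $(f=0)$ is irreducible, of genus $3,3,4$ respectively. Its real part consists of $1,2,1$ unbounded arcs and some ovals. By Harnack's inequality there are at most $3,3,4$ ovals.

Every vertical line $z=\text{const}$ crosses an arc. So a vertical line through the interior of an oval meets that oval twice, an arc once, and nothing else. In particular, the ovals are not nested, and their interiors have disjoint projections to the $z$-axis.

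Call the components of the complement of the arcs *regions*, and give each the sign of $f$ outside the ovals. An oval in a negative region contributes a handle. An oval in a positive region contributes a sphere.

For $E_8$, a graph $y=\phi(z)$ with $\deg\phi\le2$ meets the curve at most 6 times. Such a graph through interior points of three ovals misses the arc. So if there are at least three ovals, they all lie in one region. This leaves only the listed cases.

For $E_6$ and $E_7$, the curve has degree 4, so a line through two ovals misses the arcs. Hence all ovals lie in one region. If there are at least two, that region contains a nonvertical line. For $y^3+z^4$, the function $f$ is positive at both ends of such a line, so the region is positive. This leaves only the listed cases. The substitution $f\mapsto-f(-y,z)$ handles $y^3-z^4$.

For $E_7$ and $z\ll0$, the three roots in $y$ separate four sectors $U_1,V_2,U_2,V_1$, listed from the bottom up. The $U_i$ are negative and the $V_i$ are positive. By the remark on vertical lines, ovals occur only in the regions containing $U_1$ or $V_1$. The outer roots grow like $\pm|z|^{3/2}$, so a region containing a nonvertical line contains $U_2$ or $V_2$.

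There are two ways for the arcs to join their four ends. If $U_1$ and $U_2$ lie in one region, we get $P_i$ or $P'$. If $V_1$ and $V_2$ lie in one region, we get $Q_i$ or $Q'$, and the handle of $Q'$ lies over the region of $U_1$.

*Type E: existence.* We have $\operatorname{Aut}(E_6)=\pm W$, and $E_6$ contains 4 mutually orthogonal roots. By (3.2), five Euler characteristics occur, so all five candidates do.

For $\mu=7,8$ we have $\operatorname{Aut}(E_\mu)=W$, and there are $\mu$ mutually orthogonal roots. So $\chi$ takes all the values $1+\mu-2i$ with $0\le i\le\mu$. This realizes every candidate that is determined by its Euler characteristic. The others are given in the next table, where $0<\epsilon\ll1$.

| fiber | $f$ |
|---|---|
| $P_0,\ Q_0$ | $y^3+z^3y\mp1$ |
| $P',\ Q'$ | $y^3+(z^3-z)y\pm\epsilon(2z+1)$ |
| $[0,0]$ | $y^3+y+z^5$ |
| $[1,1]$ | $y^3+10(1-z^2)y+z^5$ |

To check these, recall that $f$ has three real roots in $y$ exactly where $4a^3+27b^2<0$. At an endpoint of this set, the upper two roots meet if $b>0$, and the lower two meet if $b<0$. In the first row the set is a half line. In the second it is close to $(-\infty,-1)\cup(0,1)$. In the third it is empty. In the fourth it consists of two bounded intervals, one on each side of $z=0$. ∎

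## 5. The topology of odd index terminal singularities

**Theorem 5.1.** *The link of a real terminal threefold singularity of odd index is empty or has the form $M_g\uplus kS^2$. The empty link occurs exactly for the types $cA_\mu$ with $\mu$ odd. For each type and rank, the pairs $(g,k)$ that occur are exactly the following.*

| type | pairs $(g,k)$ |
|---|---|
| $cA_\mu$ | $gk=0$ and $g+k\le\mu$ |
| $cD_\mu$ | $gk=0$ and $g+k\le\mu$; or $g+k\le\mu-2$ |
| $cE_6$ | $gk=0$ and $g+k\le6$; or $(1,1),(1,2),(1,3),(2,1),(3,1)$ |
| $cE_7$ | $gk=0$ and $g+k\le7$; or $g,k\le3$; or $(1,4),(4,1)$ |
| $cE_8$ | $gk=0$ and $g+k\le8$; or $g,k\le4$; or $(1,5),(5,1)$ |
| $cA/n$, $n\ge3$ odd | $k=0$ and $g\le\mu$; or $(0,1)$ if $\mu$ is odd |
| $cD/3$ | $g+k\le2$ |

*Proof.* By (2.5), (2.7) and (3.5), the links are exactly the surfaces obtained by gluing two arbitrary real Milnor fibers of the same $h$ along $\Gamma_0$. Let $\bar r$ and $\bar s$ be the averages, over the two fibers, of the parameters $r$ and $s$ of (4.2). These averages are integers.

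*Type A.* The average $\bar r$ takes all values $1,\dots,\mu+1$, and also $0$ if $\mu$ is odd. Case $A^-$ gives $M_{\bar r-1}$ for $\bar r>0$, and $2S^2$ for $\bar r=0$. Case $A^+$ gives $\bar rS^2$ for $\bar r>0$, and the empty set or $M_1$ for $\bar r=0$. Both cases occur for $cA_\mu$, and only $A^-$ occurs for $cA/n$. This recovers [Kol98, 4.3–4.4].

*Type D.* We have $\bar r+\bar s\le\mu$, and every such pair other than $(0,0)$ occurs. Indeed, if $\bar r+\bar s\equiv\mu$, take two equal fibers. Otherwise take the parameters $(\bar r\pm1,\bar s)$ if $\bar r>0$, and $(0,\bar s\pm1)$ if $\bar r=0$.

The two pieces $T_s$ glue to $M_{\bar s-1}$ if $\bar s>0$, and to $2S^2$ if $\bar s=0$. If $\bar r>0$, the rest contributes $\bar r-1$ spheres. This includes the case where one fiber has $r=0$, since its hole is filled by the disc of the other fiber. If $\bar r=0$, the two holes are joined by a tube. Thus
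$$(g,k)=\begin{cases}(\bar s-1,\bar r-1)&\text{if }\bar r,\bar s>0,\\ (0,\bar r)&\text{if }\bar r>0=\bar s,\\ (\bar s,0)&\text{if }\bar s>0=\bar r.\end{cases}$$
For $\bar r=\bar s=0$ we get $(0,0)$ or $(1,1)$, and both are already listed.

For $cD/3$, the polynomial $h$ is linearly equivalent over $\mathbb R$ to $x^2+y^2z+z^3$. Its fibers are $[0,0]$, $[1,0]$ and $[0,1]$. Gluing $[g,k]$ to $[g',k']$ gives the pair $(g+g',k+k')$, which proves the last row.

*Type E.* The same addition rule gives the rows $cE_6$ and $cE_8$. For $cE_7$, the gluings are as follows, with $0\le i,j\le3$.

| | $P_j$ | $P'$ | $Q_j$ | $Q'$ |
|---|---|---|---|---|
| $P_i$ | $(i+j+1,0)$ | $(i+1,1)$ | $(i,j)$ | $(i+1,0)$ |
| $P'$ | | $(1,2)$ | $(0,j+1)$ | $(1,1)$ |
| $Q_i$ | | | $(0,i+j+1)$ | $(1,i+1)$ |
| $Q'$ | | | | $(2,1)$ |

In the last entry, the two handles lie on the same component by (4.2). ∎

**Example 5.2.** Let $f=yz(y+z-3t^2)+\frac12t^6$. Both $x^2+f$ and $x^2-f$ define isolated $cD_4$ points. For real $t\ne0$, the set $(f\le0)$ consists of one compact disc and three unbounded discs. So the first link is $5S^2$. The complementary region gives the second link, $M_4$. These two surfaces and $M_3$ must be added to the seven $cD_4$ links of [Kol98, 4.15].

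**Example 5.3.** Consider the smoothing $x^2+y^3+z^5+t^{15}$ of $E_8$. By weighted homogeneity its periods are constant multiples of $t^{1/2}$. So $w=-1$ and $v$ is constant. By (3.7), the real smoothings equisingular to it have chambers $C(\sigma)$ and $C(-\sigma)$, where $\sigma$ is an arbitrary involution.

By (3.2), all their links have Euler characteristic 2. They are exactly the surfaces $M_g\uplus gS^2$ with $0\le g\le4$. An involution of trace $2g>0$ gives the value $g$, and the original equation gives $g=0$.

**Corollary 5.4.** *Two real terminal hypersurface singularities have homeomorphic links iff some homeomorphism germ of $(\mathbb R^4,0)$ carries one real locus to the other.*

*Proof.* We must show that $L$ determines the pair $(S^3,L)$. This is clear for $L=\emptyset$, and follows from the Schoenflies theorem for $L\sim2S^2$. Exclude these cases and write the equation as $x^2+f(y,z,t)=0$.

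On a small 2-sphere, $(f=0)$ is then a nonempty union of disjoint circles. The complementary regions are the vertices of a tree, whose edges are the circles. Label each vertex by the sign of $f$. A negative vertex of valence $e$ gives a component $M_{e-1}$ of $L$.

By (5.1), at most one negative vertex is not a leaf. The singularity $x^2-f=0$ is also terminal, so the same holds for the positive vertices. Hence the tree has an edge such that all vertices outside it are leaves.

If the negative end of this edge has $g$ further neighbors and its positive end has $k$, then $L\sim M_g\uplus kS^2$. So $L$ determines the labeled tree. The tree determines the region $(f\le0)$ up to a homeomorphism of the 2-sphere. This region determines its double $x=\pm\sqrt{-f}$ inside a collar of the equator of $S^3$, since the heights can be adjusted fiberwise. ∎

## 6. The topology of even index terminal singularities

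**Theorem 6.1.** *The links of the real terminal threefold singularities of even index and rank $\mu$ are exactly the following.*

| type | link | conditions |
|---|---|---|
| $cA/n$, $n\ge2$ even | $K_a\uplus K_b$ | $a,b\le\mu+1$, $a\equiv b\equiv\mu+1$ |
| $cA/2$, in addition | $2K_1\uplus kS^2$ | $k\le\mu$ |
| | $K_2\uplus kS^2$ | $\mu$ odd, $2k\le\mu+1$ |
| $cAx/2$, $\mu=2m-1$ | $K_{2a}\uplus kS^2$ | $a,k\le m$, $a+k\ge1$ |
| | $K_{2a}\uplus K_2$ | $1\le a\le m$ |
| | $2K_1\uplus kS^2$ | $1\le k\le m$ |
| | $S^2$ and $K_2\uplus2K_1$ | $m$ even |
| | $2K_1$ | $m$ odd |
| $cAx/4$, $\mu=2m$ | $K_{2a+1}\uplus K_1\uplus kS^2$ | $a,k\le m$ |
| $cD/2$ | $K_a\uplus K_b\uplus kS^2$ | $a\equiv b\equiv\mu-1$, $a+2k\le\mu-1$, $1\le b\le\mu+1$ |
| | $K_a\uplus K_b\uplus K_1\uplus kS^2$ | $a+b$ odd, $a,b\le\mu-1$, $a+b+2k\le2\mu-3$ |
| $cE/2$ | $K_{2a+1}\uplus K_1\uplus kS^2$ | $a,k\le3$, or $(a,k)=(0,4)$ |
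| | $K_{2a+1}\uplus K_3$ | $1\le a\le3$ |

*Proof.* By (2.5), (2.7) and (3.5), the links are exactly the surfaces $\hat N\uplus\hat N'$, where $N$ is any real Milnor fiber of $h$ and $N'$ is any real Milnor fiber of $h^c$. We compute these by the rules of (2.6). In particular, $\hat T_r=K_r$ for $r>0$. The surface $\hat T_0$ is $K_0$ if $\tau$ exchanges its two boundary circles, and $2K_1$ otherwise.

*Type $cA/n$.* Here $\tau(x,y,z)=(-x,-y,z)$. If $h$ is of type $A^-$, then so is $h^c$. When there are two boundary circles, $\tau$ exchanges them. This gives the first row.

For $n=2$ there is also the pair of companions $x^2+y^2\pm z^{\mu+1}$, and here $\tau$ preserves every boundary circle. If $\mu$ is even, each of the two contributes $K_1\uplus kS^2$ with $2k\le\mu$. If $\mu$ is odd, one contributes $kS^2$ with $2k\le\mu+1$. The other contributes $K_2$, or $2K_1\uplus kS^2$ with $2k\le\mu-1$. This gives the next two rows, in agreement with [Kol98, 5.9].

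*Type $cAx/2$.* Here $\tau(x,y,z)=(x,-y,-z)$. The four real forms give the following surfaces.

| | polynomial | boundary circles | $\hat N$ |
|---|---|---|---|
| (i) | $x^2+y^2+z^{2m}$ | none | $kS^2$, $0\le k\le m$ |
| (ii) | $x^2+y^2-z^{2m}$ | exchanged | $K_2$, or $kS^2$ with $1\le k\le m$ |
| (iii) | $x^2-y^2+z^{2m}$ | exchanged | $K_{2a}$, $0\le a\le m$ |
| (iv) | $x^2-y^2-z^{2m}$ | preserved | $2K_1$, or $K_{2a}$ with $1\le a\le m$ |

The companion is $h(x,iy,iz)$. For even $m$ it pairs (i) with (iii) and (ii) with (iv). For odd $m$ it pairs (i) with (iv) and (ii) with (iii). Taking unions gives the stated list.

*Type $cAx/4$.* Here $h^c=x^2\mp y^2+(-1)^mz^{2m+1}$. So one polynomial is of type $A^-$ and the other of type $A^+$. They contribute $K_{2a+1}$ with $a\le m$, and $K_1\uplus kS^2$ with $k\le m$.

*Type $cD/2$.* The two signs in $x^2+y^2z\pm z^{\mu-1}$ are companions. The involution $\tau(x,y,z)=(-x,-y,z)$ preserves the circle in $z>0$, and exchanges the boundary circles of $T_s$ when there are two. So the sign $+$ contributes
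$$K_a\uplus kS^2,\qquad a\equiv\mu-1,\quad a+2k\le\mu-1 .$$
The sign $-$ with $r=0$ contributes $K_b$, where $b=s+1$. Thus $b\equiv\mu-1$ and $1\le b\le\mu+1$. The sign $-$ with $r>0$ contributes
$$K_b\uplus K_1\uplus k'S^2,\qquad b\equiv\mu,\quad b+2k'\le\mu-2 .$$
These two cases give the two rows.

*Type $cE/2$.* The two signs in $x^2+y^3\pm z^4$ are companions, and the fiber $[g,k]$ contributes $K_{2g+1}\uplus kS^2$. So one part of the link is $K_{2a+1}$ with $a\le3$, or $K_1\uplus S^2$. The other part is $K_1\uplus kS^2$ with $k\le3$, or $K_3$. Their unions are the surfaces listed. ∎

**Theorem 6.2.** *Let $L$ be a compact surface without boundary, possibly disconnected or empty. Let $L^*$ be the union of its components that are not spheres. Then $L$ is the link of a real terminal threefold singularity iff $\chi(L)$ is even and $L^*$ is one of*
$$\emptyset,\qquad M_g,\qquad K_a,\qquad K_a\uplus K_b,\qquad K_a\uplus K_b\uplus\mathbb{RP}^2\qquad(g,a,b\ge1).$$
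*Each such $L$ is the link of an algebraic singularity of index at most 2.*

*Proof.* Every surface in (5.1) and (6.1) satisfies the two conditions.

Conversely, the empty link occurs in type $cA_1$. For sufficiently large rank of the appropriate parity, the tables contain

- $M_g\uplus kS^2$ in type $cD$;
- $K_{2a}\uplus kS^2$, with $a\geq 1$, in type $cAx/2$;
- $K_a\uplus K_b\uplus kS^2$, with $a,b\ge1$ and $a+b$ even, in type $cD/2$;
- $K_a\uplus K_b\uplus K_1\uplus kS^2$, with $a+b$ odd, in type $cD/2$.

These are all the surfaces allowed by the statement. The equations supplied by (3.5) are polynomials. ∎
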